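# Effros's perspective inequality holds for all positive maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effros proved that the perspective of an operator convex function is jointly convex on commuting pairs. Applied to left and right multiplications, this gives the convexity theorems of Lieb and of Lieb and Ruskai. The known general strengthening is monotonicity under Schwarz maps. We remove the Schwarz hypothesis, for every operator convex function and on every unital C\*-algebra. In particular, all Petz $f$-divergences and all monotone metrics decrease under positive trace-preserving maps. We also prove that operator convexity is necessary, answering a question of Hiai, Mosonyi, Petz and Bény. The main tool is a Schwarz inequality that holds for every positive map after a change of imaginary part.

## 1. Background and results

For $f:(0,\infty)\to\mathbb R$ put $P_f(a,b)=bf(a/b)$. If $f$ is convex, extend this by
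$$P_f(0,b)=bf(0+),\qquad P_f(a,0)=af'(\infty),$$
where $f'(\infty)=\lim_{x\to\infty}f(x)/x$ and $0\cdot\infty=0$.

For matrices $A,B>0$, let $L_AX=AX$, $R_BX=XB$ and $\langle X,Y\rangle=\operatorname{Tr}X^*Y$. Define
$$S_f^K(A\|B)=\langle K,P_f(L_A,R_B)K\rangle,\qquad \widehat S_f^K(A\|B)=\operatorname{Tr}K^*P_f(A,B)K,$$
where $P_f(A,B)=B^{1/2}f(B^{-1/2}AB^{-1/2})B^{1/2}$. The first quantity is Petz's quasi-entropy, and $S_f=S_f^1$ is his $f$-divergence. Section 2 recalls both definitions for positive functionals on a C\*-algebra.

### Previously known results

Let $f$ be operator convex.

**Perspectives.** Effros [1, Theorem 2.2] proved that $P_f$ is jointly convex on commuting pairs. Commutativity was removed in [2]; see also [3]. The operator $P_f(A,B)$ is also known to be monotone under positive maps, and the theory extends to infinite dimensions [4, 5]. These results do not give monotonicity under positive maps for the left–right perspective $S_f^K$, which is the one used in all of Effros's applications.

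**Schwarz maps.** Joint convexity of $S_f^K$ was strengthened to monotonicity by Uhlmann [6], Petz [7], Hiai–Mosonyi–Petz–Bény [8] and Hiai [9]. These theorems assume the Schwarz inequality $\Psi(x)^*\Psi(x)\le\Psi(x^*x)$ for all $x$. Carlen and Müller-Hermes [10] showed that a tracial inequality underlying the standard method characterizes Schwarz maps.

**Positive maps.** Without the Schwarz hypothesis, monotonicity of $S_f$ was known for special functions. Müller-Hermes and Reeb [11] proved it for $x\log x$; other proofs are in [12, 13]. For power functions it is contained in the work of Kato [14] and Hiai–Jenčová [15]. See [16, 17] for recent accounts. These cases do not include the basic operator convex functions $1/(x+s)$, $s>0$. To my knowledge the general case was open, even for matrices and $K=1$.

**Necessity.** The introduction of [8] poses as an open question whether operator convexity is necessary for monotonicity of $S_f$.

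### New results

**Theorem 1.** *Let $\Psi:\mathcal A\to\mathcal B$ be a positive linear map between unital C\*-algebras, with $\Psi(1)\le1$. Let $\varphi,\psi$ be positive functionals on $\mathcal B$, and let $f$ be operator convex on $(0,\infty)$. For $k=k^*\in\mathcal A$ put $w=\Psi(k^2)-\Psi(k)^2$. Then*
$$S_f^k(\varphi\circ\Psi\,\|\,\psi\circ\Psi)\le S_f^{\Psi(k)}(\varphi\|\psi)+f'(\infty)\varphi(w)+f(0+)\psi(w).\tag{1}$$
*The same inequality holds for $\widehat S$. In particular, for every unital positive $\Psi$,*
$$S_f(\varphi\circ\Psi\,\|\,\psi\circ\Psi)\le S_f(\varphi\|\psi).$$

Kadison's inequality [18] says that $w\ge0$. So the last two terms of (1) can be dropped if $w=0$, or if $f(0+)\le0$ and $f'(\infty)\le0$. For affine $f$, (1) is an equality.

Effros's theorem is the case of the single map $\Psi(X)=X\oplus X$, for which $w=0$. Give $\varphi$ and $\psi$ the densities $cA_1\oplus(1-c)A_2$ and $cB_1\oplus(1-c)B_2$. The inequality for $\widehat S$, with $k$ ranging over rank-one projections, is then joint convexity of $P_f(A,B)$. The inequality for $S$ is joint convexity of $S_f^K$ for self-adjoint $K$. This covers arbitrary $K$, because
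$$S_f^{\tilde K}(A\oplus1\,\|\,1\oplus B)=S_f^K(A\|B)+f(1)\operatorname{Tr}K^*K,\qquad \tilde K=\begin{pmatrix}0&K\\K^*&0\end{pmatrix}.$$
The main new content of Theorem 1 is the inequality for $S$ when $\Psi$ is not a Schwarz map. It rests on the following result. Write $\operatorname{Re}x=(x+x^*)/2$ and $\operatorname{Im}x=(x-x^*)/2i$.

**Theorem 2.** *Let $\Psi$ be as in Theorem 1, and let $x_1,x_2\in\mathcal A$ satisfy $\operatorname{Im}x_1=\operatorname{Im}x_2$. For every $\varepsilon>0$ there is a self-adjoint $g\in\mathcal B$ such that the elements $y_j=\Psi(\operatorname{Re}x_j)+ig$ satisfy*
$$y_jy_j^*\le\Psi(x_jx_j^*)+\varepsilon\qquad(j=1,2).$$
*If $\mathcal B$ is a von Neumann algebra, one can take $\varepsilon=0$.*

The point is that one $g$ serves for both elements. Finally, the class of functions in Theorem 1 cannot be enlarged.

**Theorem 3.** *For a continuous $f:(0,\infty)\to\mathbb R$ the following are equivalent. In (ii)–(iv), $S_f$ is considered on invertible density matrices of all sizes.*

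- *(i) $f$ is operator convex.*
- *(ii) $S_f$ does not increase under positive trace-preserving maps.*
- *(iii) $S_f$ does not increase under completely positive trace-preserving maps.*
- *(iv) $S_f$ is jointly convex.*

Section 5 gives consequences for Lieb's theorem, monotone metrics, Maréchal perspectives and the equality case.

## 2. Perspectives of forms

We use the calculus of Pusz and Woronowicz [19]. Let $\alpha,\beta$ be positive semidefinite Hermitian forms on a complex vector space $V$, and write $\alpha(x)=\alpha(x,x)$. Let $\mathcal H$ be the Hilbert space obtained from $\alpha+\beta$ by separation and completion, with canonical map $x\mapsto[x]$. There are commuting positive operators $L$ and $R=1-L$ on $\mathcal H$ with
$$\alpha(x)=\langle[x],L[x]\rangle,\qquad\beta(x)=\langle[x],R[x]\rangle.$$
Let $\mu_k$ be the spectral measure of $L$ at the vector $[k]$. For convex $f$ define
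$$P_f[\alpha,\beta](k)=\int_{[0,1]}P_f(t,1-t)\,d\mu_k(t)\in(-\infty,\infty].$$
The integrand is bounded below because $f$ has an affine minorant.

For positive functionals $\varphi,\psi$ on a C\*-algebra, take $\alpha(x)=\varphi(xx^*)$. The choice $\beta(x)=\psi(x^*x)$ defines $S_f^k(\varphi\|\psi)$. The choice $\beta(x)=\psi(xx^*)$ defines $\widehat S_f^k(\varphi\|\psi)$.

These definitions agree with those of Section 1. Indeed, if $\alpha(x)=\sum a_j|x_j|^2$ and $\beta(x)=\sum b_j|x_j|^2$ in some coordinates, homogeneity gives $P_f[\alpha,\beta](x)=\sum P_f(a_j,b_j)|x_j|^2$. For $S$, diagonalize $L_A$ and $R_B$ together. For $\widehat S$, substitute $X=B^{-1/2}Y$ and diagonalize $B^{-1/2}AB^{-1/2}$.

We need two standard facts. First,
$$\int t\,d\mu_k=\alpha(k),\qquad\int(1-t)\,d\mu_k=\beta(k).\tag{2}$$
Second, for $0<\lambda<1$ put
$$H_\lambda(t)=\frac{t(1-t)}{\lambda t+(1-\lambda)(1-t)}.$$
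Then
$$\int H_\lambda\,d\mu_k=\inf_{x+y=k}\left(\frac{\alpha(x)}{1-\lambda}+\frac{\beta(y)}{\lambda}\right).\tag{3}$$
To prove (3), put $L'=L/(1-\lambda)$, $R'=R/\lambda$ and $T=L'+R'\ge1$. For $\xi,\zeta\in\mathcal H$,
$$\langle\xi,L'\xi\rangle+\langle\zeta-\xi,R'(\zeta-\xi)\rangle=\langle\zeta,L'R'T^{-1}\zeta\rangle+\|T^{1/2}(\xi-T^{-1}R'\zeta)\|^2.$$
Take $\zeta=[k]$, and use $L'R'T^{-1}=H_\lambda(L)$ and the density of $[V]$.

Deriving monotonicity from formulas such as (3) goes back to Pusz–Woronowicz [19] and Kosaki [20]; see also [9]. The new step is to use Theorem 2 in place of the Schwarz inequality.

## 3. Proof of Theorem 2

The following lemma is a form of the operator Fejér–Riesz theorem [21] in degree two, and of Ando's theorem on the numerical radius [22]. We include a proof by the familiar Schur complement method, which stays inside the given C\*-algebra.

**Lemma 4.** *Let $a,b,c\in\mathcal B$ be self-adjoint, with $a+2tb+t^2c\ge0$ for all real $t$. For every $\varepsilon>0$ there is a self-adjoint $g\in\mathcal B$ with*
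$$\begin{pmatrix}a&b+ig\\b-ig&c\end{pmatrix}\ge-\varepsilon.$$

*Proof.* By homogeneity and continuity, $u^2a+2uvb+v^2c\ge0$ for all real $u,v$. Put
$$\eta=\frac\varepsilon2,\qquad d=\frac{a+c}2+\eta,\qquad z=\frac{a-c}4-\frac{ib}2.$$
Taking $(u,v)=(\cos\frac\theta2,\sin\frac\theta2)$ gives $q(\theta):=d+e^{i\theta}z+e^{-i\theta}z^*\ge\eta$. Hence, for every $n$,
$$T_n=\left(\frac1{2\pi}\int_0^{2\pi}e^{i(j-l)\theta}q(\theta)\,d\theta\right)_{j,l=1}^n\ge\eta.$$
This matrix is tridiagonal, with $d$ on the diagonal, $z$ above it and $z^*$ below it.

A Schur complement of a matrix $\ge\eta$ is again $\ge\eta$. Eliminating the rows of $T_n$ one at a time therefore shows that the recursion
$$s_1=d,\qquad s_{j+1}=d-z^*s_j^{-1}z$$
is well defined, with $\eta\le s_j\le d$. By construction,
$$\begin{pmatrix}s_j&z\\z^*&d-s_{j+1}\end{pmatrix}\ge0.$$

Average these matrices over $1\le j\le n$, where $n\ge\|d\|/\eta$, and put $s=\frac1n\sum_{j=1}^ns_j$. The lower right entry of the average is $d-s+(s_1-s_{n+1})/n$, which is at most $r:=d-s+\eta$. Therefore
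$$0\le\begin{pmatrix}1&1\\i&-i\end{pmatrix}\begin{pmatrix}s&z\\z^*&r\end{pmatrix}\begin{pmatrix}1&1\\i&-i\end{pmatrix}^*=\begin{pmatrix}a+\varepsilon&b+i(r-s)\\b-i(r-s)&c+\varepsilon\end{pmatrix}.$$
Take $g=r-s$. ∎

*Proof of Theorem 2.* Put $x=x_1$ and $e=x_2-x_1$. By hypothesis, $e$ is self-adjoint.

Fix $\eta>0$. A sufficiently fine partition of unity on the spectrum of $e$ gives positive elements $p_1,\dots,p_N\in\mathcal A$ with $\sum p_l=1$, and real numbers $t_l$, such that
$$e'=\sum t_lp_l,\qquad e''=\sum t_l^2p_l$$
satisfy $\|e'-e\|\le\eta$ and $\|e''-e^2\|\le\eta$. For matrices, one can simply use the spectral decomposition of $e$.

Put
$$a_l=\Psi(xp_lx^*),\qquad b_l=\tfrac12\Psi(xp_l+p_lx^*),\qquad c_l=\Psi(p_l).$$
For every real $t$, positivity of $\Psi$ gives
$$a_l+2tb_l+t^2c_l=\Psi\big((x+t)p_l(x+t)^*\big)\ge0.$$
Let $C_l=\begin{pmatrix}1&t_l\\0&1\end{pmatrix}$. By Lemma 4 there are self-adjoint $g_l\in\mathcal B$ with
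$$M_l:=\begin{pmatrix}a_l&b_l+ig_l\\b_l-ig_l&c_l\end{pmatrix}\ge-\frac{\eta}{\sum_j\|C_j\|^2}.$$

Set $g=\sum g_l$ and $y_j=\Psi(\operatorname{Re}x_j)+ig$. Since $\|C_l\|\ge1$, both of the following sums are $\ge-\eta$:
$$\sum_lM_l=\begin{pmatrix}\Psi(x_1x_1^*)&y_1\\y_1^*&\Psi(1)\end{pmatrix},$$
$$\sum_lC_lM_lC_l^*=\begin{pmatrix}\Psi(xx^*+xe'+e'x^*+e'')&y_1+\Psi(e')\\y_1^*+\Psi(e')&\Psi(1)\end{pmatrix}.$$
Now $x_2x_2^*=xx^*+xe+ex^*+e^2$ and $y_2=y_1+\Psi(e)$. Also $\Psi(1)\le1$, so $\Psi$ is contractive on self-adjoint elements. With $\kappa=(2\|x\|+3)\eta$ we obtain
$$\begin{pmatrix}\Psi(x_jx_j^*)&y_j\\y_j^*&1\end{pmatrix}\ge-\kappa\qquad(j=1,2).\tag{4}$$
Taking Schur complements gives
$$y_jy_j^*\le(1+\kappa)\big(\Psi(x_jx_j^*)+\kappa\big).$$
For small $\eta$ this proves the first assertion.

The last inequality also shows that $g$ stays bounded as $\eta\to0$. If $\mathcal B$ is a von Neumann algebra, a weak\* cluster point of these elements satisfies (4) with $\kappa=0$, because the positive cone of $M_2(\mathcal B)$ is weak\* closed. This gives the assertion with $\varepsilon=0$. ∎

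## 4. Proof of Theorem 1

Let $\mu$ be the spectral measure of Section 2 for $(\varphi\circ\Psi,\psi\circ\Psi,k)$. Let $\nu_0$ be the one for $(\varphi,\psi,\Psi(k))$. Add two point masses to form the positive measure
$$\nu=\nu_0+\varphi(w)\delta_1+\psi(w)\delta_0.$$
Then (1) says exactly that
$$\int P_f(t,1-t)\,d\mu\le\int P_f(t,1-t)\,d\nu.\tag{5}$$

**Step 1: affine functions.** By (2), both $\mu$ and $\nu$ give $t$ the integral $\varphi(\Psi(k^2))$. Both give $1-t$ the integral $\psi(\Psi(k^2))$. So they agree on affine functions.

**Step 2: the functions $H_\lambda$.** We claim that
$$\int H_\lambda\,d\nu\le\int H_\lambda\,d\mu\qquad(0<\lambda<1).\tag{6}$$
Since $H_\lambda(0)=H_\lambda(1)=0$, we may replace $\nu$ by $\nu_0$. Let $k=x+y$ in $\mathcal A$, and let $\varepsilon>0$. Because $k$ is self-adjoint, $\operatorname{Im}x=-\operatorname{Im}y$.

In the case of $S$, apply Theorem 2 to $x_1=x$ and $x_2=y^*$. Put $x'=y_1$ and $y'=y_2^*$. Their imaginary parts cancel, so
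$$x'+y'=\Psi(k),\qquad x'x'^*\le\Psi(xx^*)+\varepsilon,\qquad y'^*y'\le\Psi(y^*y)+\varepsilon.$$
By (3) in $\mathcal B$,
$$\int H_\lambda\,d\nu_0\le\frac{\varphi(\Psi(xx^*))+\varepsilon\varphi(1)}{1-\lambda}+\frac{\psi(\Psi(y^*y))+\varepsilon\psi(1)}{\lambda}.$$
Let $\varepsilon\to0$ and take the infimum over all decompositions $k=x+y$. By (3) in $\mathcal A$, this gives (6).

In the case of $\widehat S$, use $x_1=x$ and $x_2=-y$, and put $x'=y_1$ and $y'=-y_2$. Again $x'+y'=\Psi(k)$, and now $y'y'^*\le\Psi(yy^*)+\varepsilon$. The same argument gives (6).

**Step 3: the extreme functions.** For $\lambda,t\in[0,1]$ put
$$G_\lambda(t)=\frac{(2t-1)^2}{\lambda t+(1-\lambda)(1-t)}\in[0,\infty].$$
For $0<\lambda<1$ we have the identity
$$G_\lambda(t)=\frac t\lambda+\frac{1-t}{1-\lambda}-\frac{H_\lambda(t)}{\lambda(1-\lambda)}.$$
Steps 1 and 2 therefore give
$$\int G_\lambda\,d\mu\le\int G_\lambda\,d\nu.\tag{7}$$
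Moreover, $(1-\lambda)G_\lambda\uparrow G_0$ as $\lambda\downarrow0$, and $\lambda G_\lambda\uparrow G_1$ as $\lambda\uparrow1$. By monotone convergence, (7) also holds for $\lambda=0$ and $\lambda=1$.

**Step 4: general $f$.** Every operator convex function on $(0,\infty)$ has a representation
$$f(x)=f(1)+f'(1)(x-1)+\int_{[0,1]}\frac{(x-1)^2}{\lambda x+1-\lambda}\,dm(\lambda)\tag{8}$$
with $m$ a finite positive measure. This is the representation in [23, 9] after the substitution $\lambda=1/(1+s)$; the quadratic term there is the mass at $\lambda=0$. Consequently,
$$P_f(t,1-t)=f(1)(1-t)+f'(1)(2t-1)+\int G_\lambda(t)\,dm(\lambda).$$
For $0<t<1$ this is immediate. For $t=0$ it follows by monotone convergence in (8) as $x\downarrow0$. For $t=1$, divide (8) by $x$ and use monotone convergence as $x\uparrow\infty$.

Step 1, inequality (7) and Tonelli's theorem now give (5). ∎

## 5. Consequences in finite dimensions

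Let $\mathcal M,\mathcal N$ be finite-dimensional C\*-algebras with faithful traces, both written $\operatorname{Tr}$. Let $\Phi:\mathcal M\to\mathcal N$ be positive and trace-preserving, with $\Phi(1)$ invertible. Its adjoint $\Phi^*$ is positive and unital.

**Corollary 5.** *Let $A,B>0$ in $\mathcal M$ and $K=K^*\in\mathcal N$. Let $f$ be operator convex and $\omega>0$ operator monotone on $(0,\infty)$.*

*(a) Data processing:*
$$S_f(\Phi A\|\Phi B)\le S_f(A\|B).$$

*(b) Lieb's inequality in monotone form:*
$$S_\omega^{\Phi^*K}(A\|B)\le S_\omega^K(\Phi A\|\Phi B).$$
*In particular, for $0\le p\le1$,*
$$\operatorname{Tr}\Phi^*(K)A^p\Phi^*(K)B^{1-p}\le\operatorname{Tr}K\Phi(A)^pK\Phi(B)^{1-p}.$$

*(c) For every self-adjoint $T\in\mathcal M$,*
$$\langle\Phi T,P_\omega(L_{\Phi A},R_{\Phi B})^{-1}\Phi T\rangle\le\langle T,P_\omega(L_A,R_B)^{-1}T\rangle.$$
*Taking $A=B$, every monotone metric in Petz's classification [24] contracts under positive trace-preserving maps.*

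*(d) Suppose also that $\Phi$ is unital, that $h>0$ is operator concave on $(0,\infty)$, and that $f(0+)\le0$. If $f'(\infty)\le0$ or $\Phi^*(K^2)=\Phi^*(K)^2$, then*
$$S_f^K(\Phi A\,\|\,h(\Phi B))\le S_f^{\Phi^*K}(A\,\|\,h(B)),$$
*and likewise for $\widehat S$.*

*Proof.* Parts (a) and (b) are Theorem 1 for $\Psi=\Phi^*$. For (b), use the operator convex function $f=-\omega$, which has $f(0+)\le0$ and $f'(\infty)\le0$.

(c) By Löwner's theorem, $1/\omega(x)=\int_{[0,1]}(\lambda x+1-\lambda)^{-1}dm(\lambda)$ for a finite positive measure $m$. So it suffices to treat $J=\lambda L_A+(1-\lambda)R_B$. Completing the square gives
$$\langle T,J^{-1}T\rangle=\sup_Y\big(2\operatorname{Tr}T\operatorname{Re}Y-\lambda\operatorname{Tr}AYY^*-(1-\lambda)\operatorname{Tr}BY^*Y\big).$$
Given $X\in\mathcal N$, apply Theorem 2 with $x_1=X$, $x_2=-X^*$ and $\varepsilon=0$. Then $y_2=-y_1^*$, so $Y=y_1$ satisfies
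$$\operatorname{Re}Y=\Phi^*(\operatorname{Re}X),\qquad YY^*\le\Phi^*(XX^*),\qquad Y^*Y\le\Phi^*(X^*X).$$
The supremum above is therefore at least
$$2\operatorname{Tr}\Phi(T)\operatorname{Re}X-\lambda\operatorname{Tr}\Phi(A)XX^*-(1-\lambda)\operatorname{Tr}\Phi(B)X^*X.$$
Taking the supremum over $X$ proves (c).

(d) For $A',B',C>0$ in $\mathcal N$, Theorem 1 for the map $X\mapsto X\oplus X$ gives
$$S_f^K(A'+\varepsilon C\|B'+C)\le S_f^K(A'\|B')+S_f^K(\varepsilon C\|C).$$
As $\varepsilon\to0$, the last term tends to $f(0+)\operatorname{Tr}CK^2\le0$. By continuity, $S_f^K$ is therefore nonincreasing in its second argument. Choi's Jensen inequality for unital positive maps [25] says that $\Phi(h(B))\le h(\Phi B)$. Hence
$$S_f^K(\Phi A\|h(\Phi B))\le S_f^K(\Phi A\|\Phi(h(B)))\le S_f^{\Phi^*K}(A\|h(B)),$$
where the last step is Theorem 1. The proof for $\widehat S$ is identical. ∎

Part (d) contains Effros's second theorem, on Maréchal perspectives [1, Theorem 3.2]. To see this, take $\Phi(X_1\oplus X_2)=cX_1+(1-c)X_2$, with the trace $c\operatorname{Tr}X_1+(1-c)\operatorname{Tr}X_2$ on $M_n\oplus M_n$.

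**Self-adjointness of $K$ cannot be dropped.** Let $\Phi$ be transposition on $M_2$. Take $A=\operatorname{diag}(1,4)$, $B=1$, $K=e_{12}$ and $\omega(x)=\sqrt x$. Then $S_\omega^{\Phi^*K}(A\|B)=2$, whereas $S_\omega^K(\Phi A\|\Phi B)=1$.

**Corollary 6.** *Let $\Phi:M_n\to M_{n'}$ be as above, and let $\rho,\sigma$ be invertible density matrices. Suppose the measure $m$ in (8) has infinite support. Then $S_f(\Phi\rho\|\Phi\sigma)=S_f(\rho\|\sigma)$ if and only if some positive trace-preserving map sends $(\Phi\rho,\Phi\sigma)$ to $(\rho,\sigma)$.*

*Proof.* If such a map exists, apply Corollary 5(a) twice.

Conversely, assume equality. The measures $\mu,\nu$ of Section 4, with $k=1$, have finite support in $(0,1)$. So $D(\lambda)=\int G_\lambda\,d(\nu-\mu)$ is a rational function that is continuous and nonnegative on $[0,1]$. Equality forces $D$ to vanish on the support of $m$, hence identically. By (8), equality then holds for every operator convex function, and in particular for the relative entropy. Van Luijk and Wilming [16] proved that if a positive trace-preserving map preserves the relative entropy of such a pair, then a positive trace-preserving recovery map exists. ∎

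## 6. Proof of Theorem 3

The implication (i)⇒(ii) is Corollary 5(a), and (ii)⇒(iii) is trivial.

If $A=\sum aE_a$ and $B=\sum bF_b$ are spectral decompositions, then
$$S_f^K(A\|B)=\sum_{a,b}P_f(a,b)\operatorname{Tr}K^*E_aKF_b.\tag{9}$$
Thus $S_f$ is homogeneous of degree one and additive over direct sums. It is also continuous, by continuity of the functional calculus.

For (iii)⇒(iv), apply the partial trace to $c\rho_1\oplus(1-c)\rho_2$ and $c\sigma_1\oplus(1-c)\sigma_2$. It remains to prove (iv)⇒(i).

**Removing the normalization.** Let $A_1,A_2,B_1,B_2>0$. For small $\varepsilon>0$ there are scalars $a,b>0$ such that
$$\varepsilon A_1\oplus\varepsilon A_2\oplus a,\qquad\varepsilon B_1\oplus\varepsilon B_2\oplus b$$
are density matrices. Apply (iv) at the midpoint of this pair and the pair with indices 1 and 2 exchanged. After cancelling $P_f(a,b)$ and dividing by $\varepsilon$, we get
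$$2S_f\Big(\frac{A_1+A_2}2\Big\|\frac{B_1+B_2}2\Big)\le S_f(A_1\|B_1)+S_f(A_2\|B_2).$$
By continuity, $S_f$ is jointly convex on all positive definite pairs.

**Extracting $f(A)$.** Fix a unit vector $v\in\mathbb C^n$ and $\eta>0$. For $0<\theta<\pi/2$ put $\gamma=1-\cos\theta$, and consider the unitary matrix
$$U=\begin{pmatrix}1-\gamma vv^*&\sin\theta\,v\\-\sin\theta\,v^*&\cos\theta\end{pmatrix}\in M_{n+1}.$$
The function
$$F_\theta(A)=S_f\big(A\oplus\eta\,\big\|\,U(\eta A\oplus1)U^*\big)$$
is convex on positive definite $A\in M_n$, since both arguments are affine in $A$.

By (9), $F_\theta(A)=S_f^U(A\oplus\eta\,\|\,\eta A\oplus1)$. This splits into four terms, one for each block of $U$. For the upper left block, note that $P_f(L_A,R_{\eta A})$ is self-adjoint and maps the identity matrix to $P_f(1,\eta)A$. We find
$$\begin{aligned}F_\theta(A)={}&P_f(1,\eta)\big(\operatorname{Tr}A-2\gamma\,v^*Av\big)+\cos^2\theta\,f(\eta)\\&+\gamma^2S_f^{vv^*}(A\|\eta A)+\sin^2\theta\;v^*\big(f(A)+\eta Af(A^{-1})\big)v.\end{aligned}$$
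The first line is affine in $A$. Subtract it, divide by $\sin^2\theta$, and let $\theta\to0$. Since $\gamma^2/\sin^2\theta\to0$, the function
$$A\mapsto v^*\big(f(A)+\eta Af(A^{-1})\big)v$$
is a pointwise limit of convex functions, and so is convex. Letting $\eta\to0$ shows that $A\mapsto v^*f(A)v$ is convex. As $v$ and $n$ were arbitrary, $f$ is operator convex. ∎
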